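# The Complexity of Approximating Partial Order Dimension – Four versus Any Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing the dimension of a partial order is NP-hard, and approximating it is hard when the dimension is polynomially large. We consider orders whose dimension is promised to be a small constant. We show that for every $k$ it is NP-hard to distinguish orders of dimension at most $4$ from orders of dimension greater than $k$. Hence, unless P = NP, no polynomial time algorithm finds realizers whose size is bounded by any function of the dimension. This holds already for incidence orders of graphs of large girth and bounded degree, which have height $2$.

For sparse orders the value $4$ is best possible. If the comparability graph excludes a fixed complete bipartite graph and the dimension is at most $3$, then a realizer of constant size can be found efficiently. We also show that it is NP-hard to distinguish graphs of boxicity at most $3$ from graphs of boxicity greater than $k$.

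**Mathematics Subject Classifications:** 06A07, 68Q17, 05C62.

**Keywords:** order dimension, hardness of approximation, incidence order, boxicity.

## 1 Introduction

A *realizer* of a finite partial order $P$ is a family of linear extensions whose intersection is $P$. The *dimension* $\dim(P)$, introduced by Dushnik and Miller [9], is the least size of a realizer. Equivalently, it is the least $t$ such that $P$ embeds in the product order on $\mathbb R^t$. Trotter's book [30] is the standard reference.

Orders of dimension at most $2$ can be recognized in polynomial time. Yannakakis [32] proved that deciding $\dim(P)\le t$ is NP-complete for each fixed $t\ge3$, and for each $t\ge 4$ at height $2$. Felsner, Mustaţă and Pergel [12] settled the remaining case of height $2$ and $t=3$. Their hard instances have bounded degree and large girth.

They also pointed to the lack of algorithms that produce realizers of reasonable size. Improving on Hegde and Jain [17], Chalermsook, Laekhanukit and Nanongkai [4] showed that dimension cannot be approximated within a factor $n^{1-\varepsilon}$ unless NP = ZPP. In these reductions, however, the dimension grows with the input even in the yes instances. They leave room for an algorithm that embeds every $4$-dimensional order in, say, $\mathbb R^{6}$. Guarantees of this type do exist for special classes. Given a planar diagram of $P$, the algorithm of Blake, Hodor, Micek, Seweryn and Trotter [3] finds a realizer of size $96\dim(P)+672$.

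We show that no such guarantee is possible in general. *For every constant $k$, it is NP-hard to distinguish $\dim(P)\le4$ from $\dim(P)>k$* (Theorem 1). We are not aware of an earlier hardness result with an unbounded gap for orders of any constant dimension.

Our instances are incidence orders. The *incidence order* $P_G$ of a graph $G$ has the vertices and edges of $G$ as its elements, with $v<e$ when $v$ is an end of $e$. By Schnyder's theorem [28], $\dim(P_G)\le 3$ if and only if $G$ is planar. Theorem 1 therefore completes the picture for this class. For fixed $s\le t$, distinguishing $\dim(P_G)\le s$ from $\dim(P_G)>t$ is polynomial if $s\le3$ and NP-hard if $s\ge4$. The special case $s=t$ is Trotter's question, listed as problem a) in [12].

For graph colouring, the hardness of $3$ versus any constant has only recently been established. Dinur, Mossel and Regev [8] and Guruswami and Sandeep [14] derived hardness of colouring from Khot's $d$-to-1 conjectures [20]. In 2026 these conjectures were proved for $d=4$ by Fei, Minzer and Wang [11] and for $d=2$ in [26]; see also [27]. Our reduction needs one of the two preprints [11, 26].

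The colouring result does not itself yield Theorem 1, because graphs with $\dim(P_G)\le4$ can have arbitrarily large chromatic number, as Trotter and Wang [31] showed. The implication goes the other way. Our yes instances are $3$-colourable, and $\dim(P_G)$ is bounded in terms of $\chi(G)$ [1].

We also prove that dimension $3$ behaves differently, at least for sparse orders (Theorem 3). Orders of height $2$ whose comparability graph has no $4$-cycle thus show three kinds of behaviour:

- Dimension at most $2$ can be recognized efficiently.
- Dimension at most $3$ is NP-complete to recognize [12], but realizers of constant size can be found efficiently.
- In dimension $4$ it is NP-hard to find realizers of any constant size.

We do not settle the approximability of dense $3$-dimensional orders.

### 1.1 Outline of the paper

Section 2 relates dimension to a betweenness property of graphs and collects the tools we need. Section 3 contains the reduction, which is summarized in Theorem 1. In Section 4 we deduce a sandwich result and apply the reduction to boxicity. Section 5 gives the algorithm for dimension $3$, and Section 6 lists open questions.

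## 2 Incidence Orders and Betweenness

Call a graph $G$ *$k$-entangled* if the following holds. For any $k$ linear orders on $V(G)$ there are an edge $uw$ and a third vertex $v$ such that $v$ lies between $u$ and $w$ in each of the $k$ orders. This is the obstruction that Dushnik and Miller [9] used for complete graphs.

**Lemma 1.** *If $G$ is $k$-entangled, then $\dim(P_G)>k$.*

**Proof.** Take $k$ linear extensions of $P_G$, restrict them to $V(G)$, and choose $uw$ and $v$ as in the definition. In each extension $v$ is below $u$ or below $w$, hence below the element $uw$. But $v$ and $uw$ are incomparable in $P_G$. ∎

The next bound is known [1]. We include a proof for completeness.

**Proposition 1.** *If $G$ is $3$-colourable, then $\dim(P_G)\le4$.*

**Proof.** Let $V_1,V_2,V_3$ be the colour classes. Write $V_i^+$ for a fixed linear order on $V_i$ and $V_i^-$ for its reverse. Consider four orders on $V(G)$, listed from bottom to top:

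$$V_3^+\,V_2^-\,V_1^+,\qquad V_1^+\,V_2^-\,V_3^+,\qquad V_3^+\,V_1^-\,V_2^+,\qquad V_2^+\,V_1^-\,V_3^-.$$

Each class is on top in some order. For $i\ne j$, the class $V_i$ is above $V_j$ in two of the orders, once as $V_i^+$ and once as $V_i^-$. In particular any two vertices occur in both relative positions.

Let $e$ be an edge and let $v\in V_i$ not be an end of $e$. We claim that $v$ is above both ends of $e$ in some order. If $e$ has no end in $V_i$, take an order with $V_i$ on top. If $e$ joins $V_i$ to $V_j$, one of the two orders with $V_i$ above $V_j$ works.

In each order, insert every edge between its upper end and the next vertex. This gives four linear extensions of $P_G$. If $v$ is not an end of $e$, then $v$ is above $e$ in one of them by the claim. It is below $e$ whenever it is below an end of $e$. Finally, if $e\neq e'$ are edges, then $e'$ has an end $v$ that is not an end of $e$, so $e'>v>e$ in some extension. ∎

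### 2.1 Lemmas for walks

A colouring of a digraph is *proper* if no arc is monochromatic. An *oriented graph* has no loops and at most one arc between any two vertices.

For a digraph $H$, let $H^{(i)}$ be the digraph whose vertices are the directed walks $(x_0,\dots,x_i)$ of $H$. Each directed walk $(x_0,\dots,x_{i+1})$ gives an arc from $(x_0,\dots,x_i)$ to $(x_1,\dots,x_{i+1})$. Thus $H^{(0)}=H$, and $H^{(i+1)}$ is the line digraph of $H^{(i)}$.

The following lemma is due to Harner and Entringer [15]. Its use in hardness proofs goes back to Krokhin, Opršal, Wrochna and Živný [21].

**Lemma 2.** *If $H^{(i+1)}$ has a proper colouring with $c$ colours, then $H^{(i)}$ has one with $2^c$ colours.*

**Proof.** The given colouring assigns different colours to consecutive arcs of $H^{(i)}$. Give each vertex of $H^{(i)}$ the set of colours of its outgoing arcs. The colour of an arc belongs to the set of its tail but not to the set of its head. ∎

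Call a sequence *proper* if consecutive entries differ. The next lemma is the colour reduction familiar from distributed computing, cf. [6].

**Lemma 3.** *Let $q\ge3$ and $r=2(q-3)$. There is a map $\psi$ from the proper sequences of length $r+1$ over $\{1,\dots,q\}$ to $\{1,2,3\}$ such that*
$$\psi(t_0,\dots,t_r)\ne\psi(t_1,\dots,t_{r+1})$$
*for every proper sequence $(t_0,\dots,t_{r+1})$.*

**Proof.** Take a proper sequence with entries at most $c$, where $c\ge4$. Replace each interior entry equal to $c$ by the least element of $\{1,2,3\}$ that differs from both its neighbours. Then delete the first and the last entry. The result is proper and has entries at most $c-1$.

Do this for $c=q,q-1,\dots,4$. A sequence of length $r+1$ shrinks to a single entry, which defines $\psi$. A sequence of length $r+2$ shrinks to a proper sequence of length two, consisting of the two values in the statement. ∎

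### 2.2 Influences and expanders

Let $\Omega$ be a finite set with the uniform measure. A function $f:\Omega^m\to[0,1]$ has an orthogonal (Efron–Stein) decomposition $f=\sum_{S\subseteq[m]}f_S$. Here $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them. The *low-degree influences* of $f$ are

$$I_i^{\le t}(f)=\sum_{S\ni i,\ |S|\le t}\|f_S\|_2^2 .$$

They satisfy $\sum_i I_i^{\le t}(f)\le t$. They do not change when a bijection of $\Omega$ is applied to every coordinate.

**Theorem A** (Dinur, Mossel, Regev [8, Theorem 3.1]). *Let $T$ be a symmetric Markov operator on $\Omega$ whose nontrivial eigenvalues have absolute value less than $1$, and let $\beta>0$. There are $\tau>0$ and $t\in\mathbb N$ such that the following holds for all $m$. If $F,F':\Omega^m\to[0,1]$ have mean at least $\beta$ and $\langle F,T^{\otimes m}F'\rangle=0$, then some $i$ satisfies $I_i^{\le t}(F)\ge\tau$ and $I_i^{\le t}(F')\ge\tau$.*

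This is the lower bound of the cited theorem, with its error term chosen smaller than the positive Gaussian main term for means $\beta,\beta$.

A regular multigraph is a *$\rho$-expander* if its nontrivial normalized eigenvalues have absolute value at most $\rho$. We use three standard facts, see [7, 18].

- **(E1)** If vertex sets of densities $\beta,\beta'$ in a $\rho$-expander are not joined by an edge, then $\beta\beta'\le\rho^2$.
- **(E2)** For every $\rho>0$, one can construct in polynomial time $\rho$-expanders on any given number of vertices, with degree depending only on $\rho$. Loops are allowed.
- **(E3)** For every $\rho>0$ and $g$ there are arbitrarily large $\rho$-expanders of girth at least $g$ [22].

## 3 The Reduction

### 3.1 Decision problems

A *$d$-to-1 game* $\Psi$ consists of:

- disjoint sets $U$ and $W$, and a nonempty multiset $E$ of edges $(u,w)\in U\times W$;
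- alphabets $[m]$ and $[n]$;
- for each edge $e$, a map $\pi_e:[n]\to[m]$ whose fibres have size at most $d$.

A labelling $\lambda$ assigns elements of $[m]$ to $U$ and elements of $[n]$ to $W$. It *satisfies* $e=(u,w)$ if $\pi_e(\lambda(w))=\lambda(u)$. The *value* of $\Psi$ is the largest fraction of edges satisfied by a labelling. From now on $d=4$.

**Theorem B** ([11]; with fibres of size two in [26]). *For every $\varepsilon>0$ there are $m,n$ such that it is NP-hard to distinguish $4$-to-1 games with these alphabets of value $1$ from those of value at most $\varepsilon$.*

Fix a prime $q\equiv3\pmod 4$ and let $A$ be the set of nonzero squares in $\mathbb Z_q$. The *Paley tournament* $Q$ has vertex set $\mathbb Z_q$, with an arc from $a$ to $b$ when $b-a\in A$. Since $A\cap(-A)=\emptyset$, it is an oriented graph. By Graham and Spencer [13] we can choose $q$ so large that

$$\text{every subset of }\mathbb Z_q\text{ of size at most }3d^2\text{ has a translate contained in }A. \tag{1}$$

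Note that $q$ is an absolute constant. Our intermediate problem is the following.

**Tournament versus $K$ Colours**
**Instance:** An oriented graph $H$.
**Yes case:** There is a homomorphism $H\to Q$.
**No case:** $H$ has no proper colouring with $K$ colours.

### 3.2 The idea for the reduction

Suppose we have $k$ linear orders on the vertices of a digraph. Colour each arc by the list of the $k$ comparisons between its tail and its head. If consecutive arcs $u\to v\to w$ get the same colour, then $v$ is between $u$ and $w$ in all $k$ orders. By Lemma 2 this must happen when the chromatic number is very large. We therefore obtain an entangled graph by joining the two ends of every directed path with two arcs.

In the yes case this new graph has to be $3$-colourable. A proper colouring of the digraph is of no use here, because a directed path may alternate between two colours. A homomorphism to a tournament excludes such alternation. It colours the new graph with $q$ colours, and passing to long walks lowers $q$ to $3$.

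We first prove that the intermediate problem is hard, then carry out this construction, and finally raise the girth.

### 3.3 The tournament gadget

We adapt the long code reduction of [8, 14]. Theorem A concerns symmetric operators, whereas the arcs of $Q$ are antisymmetric. We reconcile the two by composing a symmetric random walk with a bijection.

Let $\Omega=\mathbb Z_q^d$. Let $T$ be the Markov operator that adds to each coordinate an independent uniform element of $\{-1,0,1\}$. It is symmetric and irreducible and has positive diagonal, so Theorem A applies.

**Lemma 4.** *There is a bijection $\sigma:\Omega\to\Omega$ such that $T(x,y)>0$ implies $\sigma(y)_b-x_a\in A$ for all $a,b\in[d]$.*

**Proof.** Partition $\Omega$ into the cosets of the subgroup generated by $\mathbf 1=(1,\dots,1)$. The differences $y_b-y_a$ are the same for all $y$ in a coset $C$. By (1) there is $z_C\in\mathbb Z_q$ with

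$$z_C+y_b-y_a+\delta\in A\qquad\text{for all }y\in C,\ a,b\in[d],\ \delta\in\{-1,0,1\}.$$

Put $\sigma(y)=y+z_C\mathbf 1$ for $y\in C$. This map permutes each coset. If $T(x,y)>0$, then $y_a-x_a\in\{-1,0,1\}$, and so

$$\sigma(y)_b-x_a=z_C+y_b-y_a+(y_a-x_a)\in A.\qquad∎$$

Given a game $\Psi$, we define a digraph $D_\Psi$ on $W\times\mathbb Z_q^n$, with loops and parallel arcs allowed. A *fork* is an ordered pair of edges $e=(u,w)$, $e'=(u,w')$ with the same end $u$, possibly with $e=e'$. The *arcs of this fork* are all $(w,x)\to(w',y)$ such that

$$y_{j'}-x_j\in A\qquad\text{whenever }\pi_e(j)=\pi_{e'}(j'). \tag{2}$$

The digraph $D_\Psi$ contains $\lceil |E|/\deg(u)\rceil$ copies of each arc of each fork at $u$.

**Proposition 2.** *If $\Psi$ has value $1$, then $D_\Psi\to Q$. Moreover, for every $K$ there is $\varepsilon>0$, independent of $m$ and $n$, with the following property. If $\Psi$ has value at most $\varepsilon$, then in every $K$-colouring of $D_\Psi$ at least a fraction $\gamma=1/(4Kq^{2n})$ of the arcs is monochromatic.*

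**Proof.** Suppose that $\lambda$ satisfies all edges. Then $\pi_e(\lambda(w))=\pi_{e'}(\lambda(w'))$ for every fork. By (2), the map $(w,x)\mapsto x_{\lambda(w)}$ is a homomorphism to $Q$.

For the second part take $\tau,t$ from Theorem A with $\beta=1/K$, and put

$$\ell=d^2t/\tau,\qquad \varepsilon=1/(2K\ell^2).$$

Fix a $K$-colouring of $D_\Psi$. For $w\in W$ let $\alpha(w)$ be a most frequent colour on $\{w\}\times\mathbb Z_q^n$. Let $f_w:\mathbb Z_q^n\to\{0,1\}$ be the indicator of this colour, so $f_w$ has mean at least $1/K$. The list

$$\Lambda(w)=\{j\in[n] : I_j^{\le dt}(f_w)\ge\tau/d\}$$

has at most $\ell$ elements. Call a fork *consistent* if $\pi_e(\Lambda(w))\cap\pi_{e'}(\Lambda(w'))\neq\emptyset$.

**Claim.** *If $\alpha(w)=\alpha(w')$ and the fork $(e,e')$ has no monochromatic arc, then it is consistent.*

Choose an injection $\iota:[n]\to[m]\times[d]$ such that $\iota(j)$ has first entry $\pi_e(j)$. Choose $\iota'$ in the same way for $e'$. We view elements of $\Omega^m$ as maps $[m]\times[d]\to\mathbb Z_q$ and let $\sigma$ act on each of the $m$ blocks. Define

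$$F(X)=f_w(X\circ\iota),\qquad F'(Y)=f_{w'}((\sigma Y)\circ\iota').$$

Both functions have mean at least $1/K$. If $T^{\otimes m}(X,Y)>0$, then by Lemma 4 the vectors $x=X\circ\iota$ and $y=(\sigma Y)\circ\iota'$ satisfy (2). The corresponding arc is not monochromatic, so $F(X)F'(Y)=0$. Hence $\langle F,T^{\otimes m}F'\rangle=0$. Theorem A gives an index $i$ with $I_i^{\le t}(F)\ge\tau$ and $I_i^{\le t}(F')\ge\tau$.

The component $F_S$ is the sum of the components $(f_w)_{S'}$ with $\pi_e(S')=S$, and each such $S'$ has size at most $d|S|$. Therefore

$$\tau\le I_i^{\le t}(F)\le\sum_{j\in\pi_e^{-1}(i)}I_j^{\le dt}(f_w).$$

The sum has at most $d$ terms, so $i\in\pi_e(\Lambda(w))$. Since $\sigma$ does not affect influences, the same argument gives $i\in\pi_{e'}(\Lambda(w'))$. △

Choose a random fork as follows: $e$ is uniform in $E$, and $e'$ is uniform among the edges at the same $u$. Given $u$, the two edges are independent and identically distributed. Hence $\alpha(w)=\alpha(w')$ with probability at least $1/K$.

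Let $p$ be the probability that the fork is consistent. Label each $w$ by a random element of $\Lambda(w)$. Independently, for each $u$ choose a random edge $e'=(u,w')$ and a random $j'\in\Lambda(w')$, and label $u$ by $\pi_{e'}(j')$. Use an arbitrary label when a list is empty. The expected fraction of satisfied edges is at least $p/\ell^2$. Thus $p\le\varepsilon\ell^2=1/(2K)$.

By the Claim, the random fork has a monochromatic arc with probability at least $1/(2K)$. A fork at $u$ has probability $1/(|E|\deg(u))$. Its multiplicity in $D_\Psi$ lies between $|E|^2$ and $2|E|^2$ times this probability. So $D_\Psi$ has at least $|E|^2/(2K)$ monochromatic arcs, and at most $2|E|^2q^{2n}$ arcs in total. ∎

We now bound the degrees by the usual replacement of vertices with expanders, cf. [7].

**Proposition 3.** *For every $K$ there is $\Delta_0$ such that Tournament versus $K$ Colours is NP-hard for oriented graphs with in-degrees and out-degrees at most $\Delta_0$.*

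**Proof.** Take $\varepsilon$ from Proposition 2 and a game $\Psi$ from Theorem B. Then $n$ and $\gamma$ are constants, and $D_\Psi$ has polynomial size. Let $M$ be its number of arcs. Fix $\rho>0$ with $2K\rho^2<\gamma$.

The vertices of $H$ are the $2M$ ends of arcs of $D_\Psi$. For each vertex $x$ of $D_\Psi$, use (E2) to place an auxiliary $\rho$-expander on the set of arc ends at $x$. For each arc of $D_\Psi$, put arcs in $H$ from all expander neighbours of its tail end to all expander neighbours of its head end. Discard parallel copies. The degrees of $H$ are bounded by a constant.

Mapping each end to its vertex is a homomorphism $H\to D_\Psi$. Hence $H\to Q$ if $\Psi$ has value $1$.

Suppose that $\Psi$ has value at most $\varepsilon$, and consider a $K$-colouring of $H$. Give each vertex $x$ of $D_\Psi$ a most frequent colour among the ends at $x$. Call an end at $x$ *bad* if none of its expander neighbours has this colour. By (E1), at most a fraction $K\rho^2$ of the ends at $x$ is bad. In total there are fewer than $\gamma M$ bad ends. So some monochromatic arc of $D_\Psi$ has no bad end, and it yields a monochromatic arc of $H$.

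Finally, if $H$ has a loop or a pair of opposite arcs, then $\Psi$ does not have value $1$. In that case we replace $H$ by a tournament on $K+1$ vertices. ∎

### 3.4 The graph of walks

Let $r=2(q-3)$. Given $k$, put $K_0=2^k$, $K_{i+1}=2^{K_i}$ and $K=K_{2r+1}$. Let $H$ be an instance from Proposition 3 for this $K$, and let $B=H^{(2r)}$. Then $B$ has polynomial size, and its in-degrees and out-degrees are at most $\Delta_0$.

Define a graph $G_0$ on $V(B)$ by joining $u$ and $w$ whenever $u\to v\to w$ in $B$ for some $v$. The first entries of such walks $u,v,w$ form a directed walk in the oriented graph $H$. They are therefore distinct, and so are $u,v,w$. Thus $G_0$ has no loops. Its maximum degree is at most $2\Delta_0^2$.

**Proposition 4.** *In the yes case $G_0$ is $3$-colourable. In the no case every colouring of the arcs of $B$ with $2^k$ colours has two consecutive arcs $u\to v\to w$ of the same colour.*

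**Proof.** Let $h:H\to Q$ be a homomorphism. Since $Q$ has no closed walk of length two, $h(x_i)\neq h(x_{i+2})$ along every directed walk of $H$. Identify $\mathbb Z_q$ with $\{1,\dots,q\}$ and give the vertex $(x_0,\dots,x_{2r})$ of $G_0$ the colour

$$\psi\big(h(x_0),h(x_2),\dots,h(x_{2r})\big).$$

Every edge of $G_0$ joins $(x_0,\dots,x_{2r})$ to $(x_2,\dots,x_{2r+2})$ for some directed walk $(x_0,\dots,x_{2r+2})$. By Lemma 3 its ends get different colours.

A colouring of the arcs of $B$ with no two consecutive arcs of the same colour is a proper colouring of $H^{(2r+1)}$. If it uses $2^k$ colours, then $2r+1$ applications of Lemma 2 give a proper $K$-colouring of $H$. This is impossible in the no case. ∎

### 3.5 Large girth

By the argument of Subsection 3.2, the graph $G_0$ is already $k$-entangled in the no case. To obtain girth at least $g$ we pass to a sparse blow-up, in the spirit of the sparse incomparability lemma of Nešetřil and Rödl [25]. Put

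$$C=4\Delta_0^4+1,\qquad \eta=2^{-k}/(32\Delta_0).$$

Greedily choose $\kappa:V(G_0)\to[C]$ so that distinct vertices at distance at most two get different values.

By (E3) and (E1) there is a graph $\Gamma$ of girth at least $g$ with disjoint vertex sets $\Gamma_1,\dots,\Gamma_C$ of a common size $N$ that have the following property. Any two subsets of size at least $\eta N$, taken from different sets $\Gamma_i$, are joined by an edge. Indeed, take a large $\rho$-expander with $\rho<\eta/(2C)$ and split almost all its vertices into $C$ equal parts. The graph $\Gamma$ is fixed and does not depend on the instance.

The final graph $G$ has a *fibre* $Z_u=\{u\}\times\Gamma_{\kappa(u)}$ for each $u\in V(G_0)$. Vertices $(u,i)$ and $(w,j)$ are adjacent when $uw\in E(G_0)$ and $ij\in E(\Gamma)$.

**Proposition 5.** *The graph $G$ has girth at least $g$, and its maximum degree is at most that of $\Gamma$. It is $3$-colourable in the yes case and $k$-entangled in the no case.*

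**Proof.** The projection $G\to\Gamma$ is a homomorphism. It is injective on each neighbourhood: if $(w,j)$ and $(w',j)$ have a common neighbour, then $\kappa(w)=\kappa(w')$, and so $w=w'$. This gives the degree bound. It also shows that a cycle of $G$ projects to a closed non-backtracking walk in $\Gamma$. Such a walk has length at least $g$.

In the yes case, the projection $G\to G_0$ and Proposition 4 give a $3$-colouring.

In the no case, fix $k$ linear orders on $V(G)$. For distinct $z,z'\in V(G)$ let $\operatorname{tp}(z,z')\in\{<,>\}^k$ record how $z$ compares with $z'$ in these orders. Choose representatives $z_u\in Z_u$ independently and uniformly at random.

Consider an ordered pair $(u,v)$ of vertices joined by an arc of $B$, in either direction. Its *bad event* is that fewer than $\eta N$ elements $z\in Z_u$ satisfy $\operatorname{tp}(z,z_v)=\operatorname{tp}(z_u,z_v)$. For fixed $z_v$ there are at most $2^k$ types, so this event has probability at most $2^k\eta$. It depends only on $z_u$ and $z_v$, and it shares a variable with fewer than $8\Delta_0$ other bad events. Since $4\cdot2^k\eta\cdot8\Delta_0\le1$, the Lovász Local Lemma [2] gives representatives for which no bad event occurs.

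Colour each arc $u\to v$ of $B$ with $\operatorname{tp}(z_u,z_v)$. By Proposition 4 there are consecutive arcs $u\to v\to w$ of the same colour $\theta$. The bad events of $(u,v)$ and $(w,v)$ do not occur. Hence both sets

$$\{z\in Z_u:\operatorname{tp}(z,z_v)=\theta\}\qquad\text{and}\qquad\{z'\in Z_w:\operatorname{tp}(z_v,z')=\theta\}$$

have at least $\eta N$ elements. Since $uw\in E(G_0)$, we have $\kappa(u)\ne\kappa(w)$, so an edge $zz'$ of $G$ joins the two sets. The vertex $z_v$ lies between $z$ and $z'$ in all $k$ orders. ∎

### 3.6 Wrap-up

All constants of the construction depend only on $k$ and $g$, and every step takes deterministic polynomial time. Propositions 3 and 5, together with Proposition 1 and Lemma 1, give our main result.

**Theorem 1.** *For all $k\ge4$ and $g\ge3$ there is $\Delta$ such that, for graphs $G$ of girth at least $g$ and maximum degree at most $\Delta$, it is NP-hard to distinguish the following cases:*

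- *$G$ is $3$-colourable, and hence $\dim(P_G)\le4$;*
- *$G$ is $k$-entangled, and hence $\dim(P_G)>k$.*

*In particular, it is NP-hard to distinguish orders of height $2$ and dimension at most $4$ from orders of height $2$ and dimension greater than $k$.*

## 4 A Sandwich Result and Other Consequences

The first corollary follows by taking $k$ in Theorem 1 to be a bound on the dimension in the class.

**Corollary 1.** *Let $\mathcal C$ be a class of orders of bounded dimension that contains the incidence orders of all $3$-colourable graphs. Then recognizing $\mathcal C$ is NP-hard.*

The second excludes approximation even when the exponent of the running time may depend on the dimension.

**Corollary 2.** *Let $f$ and $h$ be arbitrary functions. Unless P = NP, no algorithm computes, for every order $P$, a realizer of size at most $h(\dim P)$ in time $O(|P|^{f(\dim P)})$.*

**Proof.** Choose $k\ge\max\{4,h(1),\dots,h(4)\}$. Run the algorithm on $P_G$ for the polynomial time that it is allowed in dimensions up to $4$. Accept if it returns a realizer of size at most $k$. This distinguishes the two cases of Theorem 1. ∎

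### 4.1 An application: boxicity

The *boxicity* $\operatorname{box}(X)$ of a graph $X$ is the least $t$ such that $X$ is the intersection graph of closed axis-parallel boxes in $\mathbb R^t$. Let $S(G)$ be obtained from $G$ by subdividing each edge once. The boxicity of such graphs was studied in [5]. We have $\operatorname{box}(S(G))\le2$ if and only if $G$ is planar [16, 29]. So the value $3$ in the next theorem is best possible for these graphs.

**Theorem 2.** *For every $k\ge3$ it is NP-hard to distinguish $\operatorname{box}(X)\le3$ from $\operatorname{box}(X)>k$. This holds even for graphs $X=S(G)$ of any prescribed girth and of degree bounded in terms of $k$ and the girth.*

**Proof.** Apply Theorem 1 with $2k$ in place of $k$.

Suppose that $G$ has colour classes $V_1,V_2,V_3$, and identify its vertices with $1,\dots,\nu$. We represent $S(G)$ by axis-parallel segments in $\mathbb R^3$.

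- For $v\in V_i$, coordinate $i$ ranges over $[1,\nu]$, and the other two coordinates equal $v$.
- For an edge $uw$ with $u\in V_i$ and $w\in V_j$, coordinate $i$ equals $w$ and coordinate $j$ equals $u$. The third coordinate ranges between $u$ and $w$.

The segment of an edge meets the segments of its two ends. Each segment has two fixed coordinates, so any two segments share a fixed coordinate. This coordinate separates two vertices, and it separates an edge from any vertex that is not one of its ends.

Two edges between the same pair of classes differ in one of their two fixed coordinates. An edge between $V_i$ and $V_j$ and an edge between $V_i$ and $V_l$, where $j\neq l$, differ in coordinate $i$. Hence $\operatorname{box}(S(G))\le3$.

Conversely, suppose that $S(G)$ has a box representation in $\mathbb R^k$. For each axis, order $V(G)$ once by left endpoints and once by right endpoints, breaking ties arbitrarily. Let $uw$ be an edge and $v$ a third vertex. On some axis the intervals of $v$ and $uw$ are disjoint, while the interval of $uw$ meets those of $u$ and $w$.

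If the interval of $v$ lies to the right, then $v$ follows both $u$ and $w$ in the order of left endpoints. Otherwise $v$ precedes both in the order of right endpoints. So these $2k$ orders show that $G$ is not $2k$-entangled. ∎

## 5 Sparse Orders of Dimension Three

The comparability graph of $P_G$ is $S(G)$, which has no $4$-cycle. We now show that such sparse orders cannot give an analogue of Theorem 1 in dimension $3$. The geometric input is the disjoint paths lemma of [12], whose short argument we repeat.

**Lemma 5.** *If $\dim(P)\le3$, then the comparability graph of $P$ contains no induced subdivision of $S(K_5)$.*

**Proof.** Embed $P$ in $\mathbb R^3$, join comparable points by segments, and project along $(1,1,1)$. Suppose that the projected segments of $x<y$ and $x'<y'$ meet. Then the two segments contain points $p$ and $p'$ that differ by a multiple of $(1,1,1)$, say $p\le p'$. Hence $x\le p\le p'\le y'$, so $x$ and $y'$ are equal or adjacent.

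An induced subdivision of $S(K_5)$ would therefore give a continuous map of $K_5$ to the plane in which disjoint edges have disjoint images. This contradicts the van Kampen–Flores theorem [23]. ∎

**Theorem C** (Dvořák [10]). *For every graph $J$ and integer $s$, the graphs with no induced $K_s$, no induced $K_{s,s}$ and no induced subdivision of $J$ form a class of bounded expansion. In particular there is an integer $a\ge1$ with the following property. If a graph in the class contains, as a subgraph, a graph $Y$ with each edge subdivided at most once, then $Y$ has average degree at most $a$.*

Joret, Micek and Wiechert [19] showed that bounded expansion and bounded height imply bounded dimension. In our setting one step of the augmentation of Nešetřil and Ossona de Mendez [24] gives a direct algorithm.

**Theorem 3.** *For every $s$ there is a constant $c(s)$ such that the following can be done in polynomial time. Given an order $P$ of dimension at most $3$ whose comparability graph has no subgraph $K_{s,s}$, find a realizer of $P$ of size at most $c(s)$.*

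**Proof.** Let $X$ be the comparability graph. By Lemma 5, Theorem C applies to $X$ with $J=S(K_5)$ and with $2s$ in place of $s$. Let $a$ be the resulting constant. By repeatedly removing a vertex of minimum degree, orient $X$ so that all out-degrees are at most $a$.

Form a graph $X^+$ by joining distinct elements $x,y$ in each of the following cases:

1. $x$ and $y$ are adjacent in $X$;
2. they are the ends of a directed path with two arcs;
3. they are out-neighbours of a common vertex $z$.

Let $Z$ be a set of vertices. Within $Z$ there are at most $a|Z|$ edges of the first kind and at most $a^2|Z|$ of the second. There are at most $a^2|Z|$ edges of the third kind with a witness $z\in Z$.

Assign to every remaining edge within $Z$ a witness outside $Z$. Each witness is used at most $a^2$ times. Keeping one edge per witness gives a graph $Y$ on $Z$ such that $S(Y)$ is a subgraph of $X$. So at most $a^2\cdot a|Z|/2$ edges remain.

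Altogether $X^+[Z]$ has at most $4a^3|Z|$ edges. We can therefore colour $X^+$ properly with $b=8a^3+1$ colours, by the greedy method.

Fix colours $\alpha,\beta$, possibly equal, and consider the subgraph of $X$ induced by these colours. In it no vertex has two out-neighbours, and there is no directed path with two arcs. Its components are therefore stars, and they are single vertices if $\alpha=\beta$. Number the components, and let $\mu(x)$ be the number of the component containing $x$.

If $x$ has colour $\alpha$, $y$ has colour $\beta$, and the two are incomparable, then $\mu(x)\ne\mu(y)$. Split these pairs $(x,y)$ into two sets according to the sign of $\mu(x)-\mu(y)$.

Neither set contains an *alternating cycle*, that is, pairs $(x_1,y_1),\dots,(x_l,y_l)$ with $x_i\le y_{i+1}$ for all $i$, cyclically. Indeed, such a cycle has $\mu(x_i)=\mu(y_{i+1})$, so $\mu$ would be strictly monotone around it.

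For a set of incomparable pairs without an alternating cycle, topological sorting gives a linear extension with $y$ below $x$ for all its pairs $(x,y)$ [30]. Doing this for both sets and all ordered pairs $(\alpha,\beta)$ yields a realizer of size $2b^2$. ∎

## 6 Open questions and extensions

Theorem 1 covers every promised dimension from $4$ on, and Theorem 3 covers dimension $3$ for sparse orders. One case remains.

- Is there a constant $c$ such that a realizer of size $c$ can be found in polynomial time for every order of dimension $3$?

By Theorem 3, a negative answer would need instances with large complete bipartite subgraphs in their comparability graphs. Theorem 2 suggests the same question for graphs of boxicity $2$.

Our gap is an arbitrary constant, and the proof gives no explicit growth with the size of the order.

- Is it hard to find realizers of size $(\log n)^{\delta}$, for some $\delta>0$, for $n$-element orders of dimension $4$?

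Incidence orders cannot answer this, since their dimension is $O(\log\log n)$ and realizers of that size are easy to construct, see [1, 30].
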